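# The largest disk containing a query point: a short proof with optimal preprocessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaminker and Sharir showed that $n$ disks in the plane can be preprocessed in $O(n\log^3 n)$ time into a structure of size $O(n)$ that reports the largest disk containing a query point in $O(\log n)$ time. We give a short proof of this theorem. It needs no general position assumption, and it lowers the preprocessing time to $O(n\log n)$, which is optimal.

## 1. Introduction

Given $n$ disks in the plane, we want to report the largest one that contains a query point.

**Known results.** Augustine et al. [2] introduced the problem. They obtained $O(\log^2 n)$ query time with $O(n\log n)$ space, or $O(\log n)$ query time with $O(n^2)$ space. The problem also arises in the work of Kaplan and Sharir [7] on largest empty disks. If the disks are ranked by arbitrary weights instead of by size, the halfspace-maximum structure of Afshani, Nekrich and Staals [1] gives $O(\log^{3/2} n)$ query time with $O(n\log n)$ space.

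The best previous result that we know of is due to Kaminker and Sharir [6]: $O(\log n)$ query time, $O(n)$ space and $O(n\log^3 n)$ preprocessing time. They asked whether the preprocessing time can be reduced. We know of no other proof of their theorem.

**Theorem.** *Any $n$ closed disks in the plane can be preprocessed deterministically, in $O(n\log n)$ time and $O(n)$ space, so that the largest disk containing a query point can be reported in $O(\log n)$ worst-case time. If no disk contains the point, the query says so.*

**What is new.** The proof in [6] cuts each disk into three sectors and trims the arc of each sector against all larger sectors. A larger sector can break an arc in two, and a case analysis is needed to show that one part may be discarded. Computing the trimmed arcs takes two more geometric lemmas, the linear bound on the union complexity of homothets, and plane sweeps inside two levels of divide and conquer.

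We cut the disks along nested grids instead. Then a larger disk never breaks the top boundary of a piece in two, as a comparison of slopes shows (Lemma 2). The pieces also form a tree, and one traversal of this tree does all the trimming. We never form a union of regions or use a bound on its complexity. The price is a larger constant factor, which we have not tried to optimize.

**Borrowed ideas.** Shooting a constant number of rays at disjoint trimmed arcs is the query scheme of [6]. Assigning an object to grid cells of about its own size is standard for quadtrees [5]. Grids with partial unions stored per cell were used for congruent disks by de Berg et al. [4]. Our envelope update is modelled on Preparata's on-line convex hull algorithm [8].

**Model and tools.** We use the real RAM with arithmetic, square roots and comparisons, and without the floor function. An *interval* is any convex subset of $\mathbb R$, possibly empty. It is stored by its endpoints and by whether each belongs to it. We use two textbook tools.

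* **Balanced search trees** [10, Ch. 4] support search, insertion, deletion, splitting and concatenation in logarithmic time.
* **Vertical ray shooting** (Sarnak and Tarjan [9]). Take $m$ pairwise disjoint curves, each the graph of a continuous function on an interval that can be evaluated in constant time. After $O(m\log m)$ preprocessing time, using $O(m)$ space, the first curve met by the closed upward ray from a query point can be found in $O(\log m)$ time.

The second tool is a left-to-right sweep with a persistent search tree, keeping one version for each endpoint abscissa and one for each open slab between them. It is stated in [9] for segments, but it uses only the fact that disjoint curves never change their vertical order.

## 2. Cutting disks into tiles

Sort the disks as $D_1,\dots,D_n$ with radii $r_1\ge\dots\ge r_n>0$, breaking ties arbitrarily. A query asks for the first disk that contains the query point $q$.

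We use twelve coordinate frames, obtained by rotating the axes by multiples of $30^\circ$, and carry out the same construction in each. Fix a frame, and let $c_i=(a_i,b_i)$ be the center of $D_i$.

We build a grid in $n$ stages. Start with an empty set $\mathcal X$ of real numbers. In stage $i$, divide $[a_i-2r_i,\,a_i+2r_i]$ into 64 closed intervals of length $r_i/16$. For each interval in turn, if it contains no element of $\mathcal X$, add its midpoint to $\mathcal X$. Build a set $\mathcal Y$ in the same way, using $b_i$ in place of $a_i$.

A *cell of stage $i$* is a box $(x,x']\times(y,y']$, where $x,x'$ are consecutive in $\mathcal X$ and $y,y'$ are consecutive in $\mathcal Y$ after stage $i$. The cells have three properties.

* **(G1)** A cell of stage $i$ is contained in, or disjoint from, each cell of stage at most $i$. This holds because $\mathcal X$ and $\mathcal Y$ only grow.
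* **(G2)** Every cell of stage $i$ has sides at least $r_i/32$. Indeed, each new midpoint is at least that far from all existing elements, and the radii do not increase.
* **(G3)** Every point of $D_i$ lies in a cell of stage $i$ with sides at most $r_i/8$. Indeed, on each axis, each of the 64 intervals now contains an element.

A *tile of $D_i$* is a set $B\cap D_i$, where $B$ is a cell of stage $i$ that is contained either in $D_i$ or in the square
$$Q_i=[a_i,a_i+r_i]\times[b_i,b_i+r_i].$$
We call $B$ the *box* of the tile. Empty tiles are allowed.

By (G2), each disk has at most $64^2$ tiles. If $\mathcal X$ and $\mathcal Y$ are kept in search trees, each stage takes $O(\log n)$ time, including listing its tiles.

**Lemma 1.** *Every point $q\in D_i$ lies in a tile of $D_i$ in at least one frame.*

*Proof.* If $|q-c_i|\le r_i/2$, then in any frame the cell given by (G3) has diameter less than $r_i/2$, so it lies in $D_i$.

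Otherwise, choose a frame in which the polar angle of $q-c_i$ is between $30^\circ$ and $60^\circ$. Both coordinates of $q-c_i$ then lie in $[r_i/4,\ \sqrt3\,r_i/2]\subset[r_i/8,\ 7r_i/8]$. So the cell given by (G3) lies in $Q_i$. ∎

Number the tiles of one frame $T_1,\dots,T_m$ in the order of their disks, so $m=O(n)$. It remains to find the first tile that contains a query point.

## 3. One curve per tile

Let $B_k=X_k\times(s_k,t_k]$ be the box of $T_k$. If the disk of $T_k$ has center $(a,b)$ and radius $r$, define on $X_k$ the concave functions
$$f_k(x)=b+\sqrt{r^2-(x-a)^2},\qquad h_k(x)=\min\{f_k(x),\,t_k\}.$$
For both kinds of box,
$$T_k=\{(x,y)\in B_k:\ y\le h_k(x)\}.\tag{1}$$

Write $j\prec k$ if $j<k$ and $B_j\supseteq B_k$. By (G1), every earlier tile $T_j$ that meets $B_k$ satisfies $j\prec k$.

**Lemma 2.** *If $j\prec k$, then $I_{jk}=\{x\in X_k: h_k(x)>h_j(x)\}$ is an interval, and it can be computed in constant time.*

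*Proof.* If $B_j$ lies in the disk of $T_j$, then $h_j=t_j\ge t_k\ge h_k$, so $I_{jk}$ is empty.

Otherwise $B_j$ lies to the right of that disk's center, so $f_j$ is decreasing. Since $h_k\le t_k\le t_j$,
$$I_{jk}=\{x\in X_k: f_j(x)<t_k\}\ \cap\ \{x\in X_k: f_j(x)<f_k(x)\}.$$
The first set is an interval because $f_j$ is monotone.

For the second set, note that the slope of an upper semicircle at $x$ is $-u/\sqrt{1-u^2}$, a strictly decreasing function of $u=(x-a)/r$. Write $u_j,u_k$ for this quantity for the two disks. In the interior of $X_k$, the derivative $(f_k-f_j)'$ has the sign of $u_j-u_k$. This is a nonincreasing function of $x$, because the disk of $T_j$ is at least as large as the disk of $T_k$. So $f_k-f_j$ never increases after it has decreased, and the set where it is positive is an interval.

Each endpoint of $I_{jk}$ is an endpoint of $X_k$ or a solution of $f_j=t_k$ or $f_j=f_k$. These are found by solving quadratic equations, unless the two disks coincide, in which case $I_{jk}$ is empty. ∎

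Add a dummy index $0$, with $0\prec k$, $h_0=-\infty$ and $I_{0k}=X_k$ for all $k\ge1$. For $k\ge 1$ and $x\in X_k$, put $H_k(x)=\max_{j\prec k}h_j(x)$. By Lemma 2, the set
$$I_k=\{x\in X_k: h_k(x)>H_k(x)\}=\bigcap_{j\prec k}I_{jk}$$
is an interval. Define the *lid* of $T_k$ as
$$L_k=\{(x,h_k(x)):\ x\in I_k,\ h_k(x)>s_k\}.$$
Since $h_k$ is concave, $L_k$ is the graph of $h_k$ over an interval. It is obtained from $I_k$ in constant time.

**Lemma 3.** *The lids are pairwise disjoint. If $T_k$ is the first tile containing $q$, then $L_k$ is the first lid met by the closed upward ray from $q$.*

*Proof.* Let $V_k$ be the set of points whose first tile is $T_k$. These sets are pairwise disjoint, and by (1),
$$V_k=\{(x,y)\in B_k:\ H_k(x)<y\le h_k(x)\}.$$
Thus $L_k\subseteq V_k$, so the lids are disjoint. If $q=(x,y)\in V_k$, then the segment from $q$ up to $(x,h_k(x))$ lies in $V_k$ and ends on $L_k$. It therefore meets no other lid. ∎

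## 4. Computing the lids

By (G1), the boxes $B_j$ with $1\le j\prec k$ are nested, since they all contain $B_k$. So $\prec$ is the ancestor relation of a tree with root $0$, in which the parent of $k$ is the largest $j\prec k$.

**Lemma 4.** *All the intervals $I_k$ can be computed in $O(m\log m)$ time and $O(m)$ space.*

*Proof.* We build the tree and then traverse it.

**Building the tree.** This is the routine task of finding how rectangles nest. To separate coinciding sides, let $\varepsilon=r_n/(100m)$ and move each side of $B_k$ inward by $k\varepsilon$. By (G2), this leaves a closed rectangle $R_k$ of positive area. For $1\le j<k$, the rectangle $R_k$ lies in the interior of $R_j$ if $j\prec k$, and is disjoint from $R_j$ otherwise.

Preprocess the $2m$ horizontal sides for ray shooting. Take the rectangles in order of decreasing top side. For each $R_k$, shoot upward from the point $\varepsilon/2$ above the midpoint of its top side. This point lies in $R_j$ exactly when $j\prec k$.

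* If the ray hits nothing, the parent of $k$ is $0$.
* If it first hits the top side of $R_j$, the parent of $k$ is $j$.
* If it first hits the bottom side of $R_j$, then $k$ has the same parent as $j$, which is already known.

**Traversing the tree.** We traverse depth first and maintain the upper envelope of the functions $h_j$ along the current path. The envelope is stored as a partition of $\mathbb R$ into nonempty intervals, called *runs*, kept in order in a balanced search tree. Each run is labelled with an index. Initially there is one run, labelled $0$. The invariant is:

> On arrival at node $k$, the label $j$ of every run $J$ satisfies $j\prec k$, and $H_k=h_j$ on $J\cap X_k$.

For a run $J$ with label $j$, the invariant gives
$$I_k\cap J=I_{jk}\cap J\qquad\text{and}\qquad I_k\subseteq I_{jk}.$$
So we can compute $I_k\cap J$ in constant time. If it is empty, then the interval $I_{jk}$ is empty, or entirely to the left of $J$, or entirely to the right of $J$. This tells us that $I_k$ is empty, or on which side of $J$ to look for it. Two binary searches therefore find the first and last runs that meet $I_k$, or show that there are none. This determines $I_k$.

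If $I_k$ is not empty, cut these two runs at the ends of $I_k$. Split off the runs inside $I_k$, set them aside as one search tree, and replace them with the single run $I_k$, labelled $k$. For each child $l$ of $k$ we have $H_l=\max\{H_k,h_k\}$ on $X_l$. This equals $h_k$ at the points of $I_k$ and $H_k$ elsewhere, so the invariant holds for $l$. On leaving $k$, undo the change by putting back the runs that were set aside.

Each node costs $O(1)$ search tree operations and creates $O(1)$ runs. The bounds follow. ∎

## 5. Proof of the theorem

In each of the twelve frames, construct the tiles, compute their lids by Lemma 4, and preprocess the nonempty lids for vertical ray shooting. This takes $O(n\log n)$ time and $O(n)$ space.

Given $q$, shoot one upward ray in each frame. The lids that are hit belong to at most twelve disks. Among those disks that contain $q$, report the one of smallest index. If there is none, report that no disk contains $q$. This takes $O(\log n)$ time.

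If no disk contains $q$, the answer is clearly correct. Otherwise, let $D_i$ be the first disk that contains $q$. By Lemma 1, in some frame $q$ lies in a tile of $D_i$. It lies in no tile of an earlier disk, so in that frame its first tile belongs to $D_i$. By Lemma 3, the ray hits the lid of that tile first. Hence $D_i$ is among the candidates, and it is reported. ∎

**Remark (optimality).** In the algebraic computation tree model, logarithmic query time requires $\Omega(n\log n)$ preprocessing time. Ben-Or [3] proved that deciding membership in a subset of $\mathbb R^n$ with $N$ connected components takes $\Omega(\log N)-O(n)$ steps.

Given $z\in\mathbb R^n$, preprocess the disks of radius $1/4$ centered at $(z_1,0),\dots,(z_n,0)$. Then query the points $(1,0),\dots,(p,0)$, where $p=\lceil\sqrt n\,\rceil$. The set of $z$ for which no query point is covered has $(p+1)^n$ components, so the whole computation takes $\Omega(n\log n)$ steps. The queries account for only $O(\sqrt n\log n)$ of them.
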